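\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Complete intersections of mixed degrees]{The strong Lefschetz property in degree one for complete intersections of mixed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 14M10, 14J70, 14N05\\
\textit{Keywords}: Artinian Gorenstein algebras, complete intersections, Lefschetz properties, vanishing hessian}

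\begin{document}

\begin{abstract}
We prove that, in characteristic $0$, every Artinian complete intersection of codimension at most $6$ has the strong Lefschetz property in degree $1$, whatever the degrees of its equations. This removes the hypothesis that the equations are quadrics from a theorem of Bricalli and Favale. In arbitrary codimension we reach the same conclusion under a numerical condition on the degrees. We also bound the corank of the Lefschetz map for every complete intersection, in characteristic $0$ or larger than the socle degree.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns standard Artinian Gorenstein algebras ({\it SAGAs}) of the form
$$R=\bK[x_1,\dots,x_n]/(f_1,\dots,f_n),$$
where $f_1,\dots,f_n$ is a regular sequence of forms of degrees $2\le d_1\le\dots\le d_n$. We call $R$ a {\it complete intersection SAGA of type} $(d_1,\dots,d_n)$. It has codimension $n$ and socle degree $N=\sum(d_i-1)$. Jacobian rings of smooth hypersurfaces are examples in which all the degrees coincide.

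One says that $R$ has the {\it strong Lefschetz property in degree $1$} ($SLP_1$) if the map $x^{N-2}\cdot:R^1\to R^{N-1}$ is bijective for general $x\in R^1$. Equivalently, the Macaulay dual form of $R$ has non-zero hessian (see \cite{MW,Wa}). In characteristic $0$ this is expected to hold for every complete intersection, as the first non-trivial case of \cite[Conjecture 3.46]{book}.
\medskip

Let us review what is known. In codimension at most $4$, $SLP_1$ follows from the theorem of Gordan and Noether \cite{GN}. It was proved for five quadrics by Bricalli, Favale and Pirola \cite{BFP}, and for six quadrics by Bricalli and Favale \cite[Theorem 3.1]{BF}. For arbitrary types, Dimca, Ilardi and Nasrollah Nejad \cite{DIN} obtained it when the dual form defines a smooth hypersurface. For the weak Lefschetz property we refer to \cite{HMNW} in codimension $3$, and to \cite{AR,BMMN} for equations of equal degree. Our main result shows that the theorem of \cite{BF} needs no hypothesis on the degrees.

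\begin{theorem*}[Theorem \ref{THM:six}]
In characteristic $0$, every complete intersection SAGA of codimension at most $6$, of any type, satisfies $SLP_1$.
\end{theorem*}

The second result has no restriction on the codimension.

\begin{theorem*}[Theorem \ref{THM:high}]
In characteristic $0$, a complete intersection SAGA of type $(d_1,\dots,d_n)$ satisfies $SLP_1$ whenever
$$\sum_{i=3}^{n-1}(d_{n-1}-d_i)<d_1.$$
In particular this holds if $d_3=\dots=d_{n-1}$, whatever $d_1$, $d_2$ and $d_n$ are.
\end{theorem*}

We do not prove $SLP_1$ for all types in codimension $n\ge7$, and we do not treat the Lefschetz properties in higher degrees. For the remaining types we only bound the corank of $x^{N-2}\cdot$ (Theorem \ref{THM:corank}). That bound is also valid in characteristic $p>N$. It shows that the theorem of \cite{BF} holds in characteristic $p>0$ exactly when $p\ge7$.
\medskip

We start from two known ideas. The first, due to Gordan and Noether, is that a form with vanishing hessian is constant along a family of lines $x+ty$ (see \cite{WdB,dB} for modern accounts). The second, from \cite{BFP,BF}, is to differentiate relations in $R$ and compare the resulting tangent spaces with annihilators. Here we do this for the leading coefficients in $t$ of all the powers $(x+ty)^k$ at once. This gives an upper and a lower bound for the nilpotency order of $y$, which are incompatible when the degrees are close to each other. To handle arbitrary degrees we also use the linear span of the vectors $y$.
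\medskip

The article is organized as follows. Section \ref{SEC:not} fixes the notation and the geometric framework. Section \ref{SEC:nil} contains the bounds on nilpotency orders, in any codimension. The main theorem is proved in Section \ref{SEC:six}. Section \ref{SEC:high} deals with higher codimensions and positive characteristic.

\section{Notations, preliminaries and technical results}
\label{SEC:not}

Unless otherwise stated, $\bK$ is algebraically closed of characteristic $0$. We fix a complete intersection SAGA $R=S/I$ as above, with $n\ge2$, and we put
$$V=R^1,\qquad e_i=d_i-1,\qquad X_j=\{f_1=\dots=f_j=0\}\subseteq V^*.$$
We work with affine cones and affine dimensions, so $X_j$ has pure dimension $n-j$.

Identify $R^N$ with $\bK$. Then $F(x)=x^N$ is the dual form of $R$: if $S=\Sym V$ acts on polynomials on $V$ by differentiation, written $g\circ F$, then $I$ is the annihilator of $F$. Up to constants, the gradient of $F$ is $x^{N-1}\in R^{N-1}=V^*$ and its hessian is the bilinear form
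$$H(\xi,\eta)=\xi\eta x^{N-2}.$$

Let $K$ be the function field of $V$. Unless we speak of a general point, $x\in V_K=V\otimes K$ is the generic point of $V$. For $\xi\in V_K$, let $\partial_\xi$ be the $\bK$-derivation of $K$ with $\partial_\xi x=\xi$. It acts on $R\otimes K$ through the coefficients. Property $SLP_1$ says that $H$ is non-degenerate on $V_K$.

\begin{definition}
For a linear subspace $L\subseteq V^*$, possibly defined over an extension of $\bK$, we set
$$J(L)=\{j\mid \dim(L\cap X_j)<\dim(L\cap X_{j-1})\},\qquad e(L)=\sum_{j\in J(L)}e_j.$$
\end{definition}

The set $J(L)$ has $\dim L$ elements. Therefore
\begin{equation}\label{EQ:eL}
L\cap X_j=0\quad\Longrightarrow\quad e(L)\le e_j\dim L.
\end{equation}
The next lemma is a version of \cite[Proposition 4.1]{BFP} for unequal degrees. It holds over any infinite field.

\begin{lemma}\label{LEM:ann}
Let $E\subseteq V$ be a subspace and $L=E^\perp$. Then $R/ER$ is a quotient of an Artinian complete intersection $\Sym(V/E)/(g_1,\dots,g_l)$ of socle degree $e(L)$. In particular, if $0\ne v\in R^k$ and $Ev=0$, then $N-k\le e(L)$.
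\end{lemma}

\begin{proof}
Write $J(L)=\{j_1<\dots<j_l\}$. The restrictions of $f_1,\dots,f_{j_i}$ to $L$ have degree at most $d_{j_i}$ and generate an ideal of height $i$. A general element $g_i$ of degree $d_{j_i}$ of this ideal therefore avoids the minimal primes of $(g_1,\dots,g_{i-1})$. This proves the first claim. For the second, Gorenstein duality shows that $v$ defines a non-zero functional on $(R/ER)^{N-k}$.
\end{proof}

We now attach a variety to the failure of $SLP_1$, following Gordan and Noether.

\begin{construction}\label{CON}
Assume that $SLP_1$ fails, so that $x\mapsto x^{N-1}$ is not dominant. Choose a subspace $T\subseteq V$, of minimal dimension $a$, such that
$$V\to T^*,\qquad x\mapsto x^{N-1}|_T$$
is not dominant. By minimality, the closure of the image is a hypersurface $Z=\{\pi=0\}$, and the irreducible form $\pi\in\Sym T$ cannot be written in fewer than $a$ variables. The powers $x^{N-1}$ span $R^{N-1}$, so $\pi$ is not linear. Hence $a\ge3$. Set
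$$y=\nabla\pi(x^{N-1}|_T)\in T\otimes K,$$
and let $Y\subseteq T$ be the closure of the image of $y$. This is the cone over the dual variety of $\bP(Z)$. It spans $T$, since otherwise a directional derivative of $\pi$ would vanish on $Z$, hence identically.

Differentiating $\pi(x^{N-1}|_T)=0$ gives $yx^{N-2}=0$. Thus $\partial_y$ kills $x^{N-1}$, of which $y$ is a function, and we have
\begin{equation}\label{EQ:GN}
yx^{N-2}=0,\qquad \partial_yy=0.
\end{equation}
\end{construction}

We will also use their classification in few variables. A form is a {\it cone} if its partial derivatives are linearly dependent.

\begin{theorem}[\cite{GN}; see \cite{WdB} for complete proofs]\label{THM:GN}
Let $G$ be a form whose partial derivatives satisfy a non-trivial homogeneous relation.
\begin{enumerate}[(a)]
\item If $G$ has at most four variables, then it is a cone.
\item If $G$ has five variables and is not a cone, then in suitable coordinates $G\in\bK[z_1,z_2][\Delta]$. Here $\Delta=p_3z_3+p_4z_4+p_5z_5$, and the $p_i\in\bK[z_1,z_2]$ are forms of the same degree.
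\end{enumerate}
\end{theorem}

\section{Nilpotency orders and geometric properties}
\label{SEC:nil}

In this section we study families of linear spaces along which $F$ is constant.

\begin{definition}
A {\bf null field} is a non-zero subspace $\Pi\subseteq V_K$ such that $\Pi x^{N-1}=0$ and $\partial_\xi\Pi\subseteq\Pi$ for all $\xi\in\Pi+Kx$.
\end{definition}

For example, $Ky$ is a null field, by \eqref{EQ:GN} and the homogeneity of $y$. Applying repeatedly the derivations $\partial_\xi$ with $\xi\in\Pi$, we see that for $1\le k\le N$
\begin{equation}\label{EQ:null}
\Pi x^{k-1}=0\quad\Longrightarrow\quad \Pi^jx^{k-j}=0\ \text{ for }1\le j\le k.
\end{equation}

Let $w_1,\dots,w_r$ be a basis of a null field $\Pi$. Extend scalars to $K'=K(\sigma_1,\dots,\sigma_r)$, where the $\sigma_i$ are indeterminates killed by the $\partial_\xi$, and put
$$w=\sum\sigma_iw_i,\qquad M\xi=\partial_\xi w,\qquad \kappa=\max\{k\mid w^k\neq0\}.$$
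By \eqref{EQ:null} we have $1\le\kappa<N$. For $b\ge0$ we define
$$E_b=\Pi+\im M+\{\xi\mid M^b\xi\in\Pi\},\qquad L_b=E_b^\perp,\qquad l_b=\dim L_b.$$
The spaces $\Pi(x)$ sweep out an irreducible cone $Y_\Pi\subseteq V$ with generic point $w$. Its tangent space at $w$ is $E_0=\Pi+\im M$.

\begin{proposition}\label{PROP:key}
For a null field $\Pi$ of dimension $r$, the following hold:
\begin{enumerate}[(a)]
\item $L_0\supseteq L_1\supseteq\cdots$, $\ \sum_{b\ge0}l_b\le n-r$, and $x\in E_1$;
\item $N-e(L_0)\le\kappa\le\sum_{b\ge1}e(L_b)$, and in particular $l_1\ge1$;
\item if $\Pi x^{N-2}=0$, then $\kappa<\sum_{b\ge1}e(L_b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $M$ sends both $\Pi$ and $x$ into $\Pi$. If $\bar M$ is the induced endomorphism of $V_{K'}/\Pi$, then $l_b=\rk\bar M^b-\rk\bar M^{b+1}$. This gives $(a)$.

Put $\gamma=x+tw$. For $0\le k\le N$, the power $\gamma^k\in R^k\otimes K'[t]$ is non-zero. Let $\nu_k$ be its degree in $t$ and $v_k$ its leading coefficient. Then $\nu_0=0$, and $\nu_N=0$ by \eqref{EQ:null}. For $k<N$ set $\delta_k=\nu_{k+1}-\nu_k\le1$. We claim that, for $b\ge0$,
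\begin{equation}\label{EQ:claim}
\delta_k\le-b\quad\Longrightarrow\quad E_bv_k=0.
\end{equation}

Let $\Lambda$ be the $K'[t^{-1}]$-module generated by $t\Pi$ and by the vectors $\xi+tM\xi$ with $\xi\in V$. Applying $\partial/\partial\sigma_i$ or $\partial_\xi$ to $\gamma^{k+1}$ does not raise the degree in $t$. Hence
$$\deg_t(\lambda\gamma^k)\le\nu_{k+1}\qquad\text{for all }\lambda\in\Lambda.$$
Assume $\delta_k\le -b$. If $\eta\in E_0$, then $\Lambda$ contains a vector $t\eta+\xi$ with $\xi\in V_{K'}$. The coefficient of $t^{\nu_k+1}$ in its product with $\gamma^k$ is $\eta v_k$, which must vanish. Next, let $b\ge1$ and $M^b\xi\in\Pi$. The identity
$$(1+tM)\sum_{i=0}^{b-1}(-t)^iM^i\xi=\xi-(-t)^bM^b\xi$$
shows that $t^{1-b}\xi\in\Lambda$. As $\nu_k+1-b>\nu_{k+1}$, we get $\xi v_k=0$. This proves \eqref{EQ:claim}.

Let $m_b$ be the number of indices $k$ with $\delta_k\le-b$. By Lemma \ref{LEM:ann}, each of them satisfies $1\le N-k\le e(L_b)$, so $m_b\le e(L_b)$. Moreover
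$$\sum_{b\ge0}m_b=\sum_{k=0}^{N-1}(1-\delta_k)=N.$$
We have $\delta_k=1$ for $k<\kappa$, whence $\kappa\le N-m_0=\sum_{b\ge1}m_b$. We also have $\delta_\kappa\le0$, whence $N-\kappa\le e(L_0)$. This proves $(b)$.

Under the hypothesis of $(c)$, \eqref{EQ:null} gives $\nu_{N-1}=0$. Thus $\delta_{N-1}=0$, and $m_1\le e(L_1)-1$.
\end{proof}

To use the upper bound, we need to know which of the $X_j$ can meet $L_1$.

\begin{lemma}\label{LEM:curve}
For any null field, $L_1\cap X_{n-1}=0$. If the span of $Y_\Pi$ has dimension at least $n-1$, then also $L_1\cap X_{n-2}=0$.
\end{lemma}

\begin{proof}
We have $L_1\subseteq x^\perp$, and $X_{n-1}$ is a finite union of lines defined over $\bK$. This gives the first claim.

Suppose that $L_1$ meets a component $C$ of $X_{n-2}$ away from $0$. The points of the generic hyperplane section $\bP(C\cap x^\perp)$ of the curve $\bP(C)$ are conjugate over $K'$, and they span $\langle C\rangle\cap x^\perp$. So $L_1$ contains this space. Denoting restriction to $\langle C\rangle$ by a bar, this means that $\bar\eta$ is proportional to $\bar x$ for every $\eta\in E_1$.

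In particular $\bar w=\phi\bar x$ for some $\phi\in K'$, and $\overline{M\xi}=(\partial_\xi\phi)\bar x+\phi\bar\xi$ is proportional to $\bar x$ for all $\xi$. Since $\dim\langle C\rangle\ge2$, we get $\phi=0$. Then $Y_\Pi$ lies in $\langle C\rangle^\perp$, which has dimension at most $n-2$.
\end{proof}

For the null field $Ky$, the lower bound can be made explicit.

\begin{lemma}\label{LEM:low}
In Construction \ref{CON}, take $\Pi=Ky$ and write $\dim Y=s+1$. Then
$$l_0>l_1\ge1,\qquad s\le n-3,\qquad \sum_{b\ge1}l_b\le s,\qquad \kappa\ge e_1+\sum_{i=3}^{s+2}e_i.$$
\end{lemma}

\begin{proof}
Differentiating $yx^{N-1}=0$ and using \eqref{EQ:GN}, we find $E_0x^{N-1}=0$. Hence $x\in E_1\setminus E_0$. Since $l_0=n-s-1$, the first three claims follow from Proposition \ref{PROP:key}.

By biduality, the conormal spaces of $Y$ at its general points fill a dense subset of the hypersurface $\{\pi=0\}\subset V^*$. So $L_0\not\subseteq X_2$, and $J(L_0)$ contains $1$ or $2$. Therefore $N-e(L_0)$ is a sum of $e_i$ over $s+1$ distinct indices which do not include both $1$ and $2$. This gives the last claim.
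\end{proof}

When the degrees are far apart we need a second lower bound, which involves the span of $Y$ instead of its dimension.

\begin{proposition}\label{PROP:span}
Let $Y\subseteq V$ be an irreducible cone whose span $T$ has dimension $a\ge2$. If $y^{\kappa+1}=0$ in $R$ for all $y\in Y$, then $\kappa\ge e_{a-1}+e_a$.
\end{proposition}

\begin{proof}
Suppose not, so that $\kappa+2<d_{a-1}+d_a$. The ring $S'=S/(f_1,\dots,f_{a-2})$ is Cohen--Macaulay of dimension $\dim T^\perp+2$. The common zero locus of the elements of $Y$ is $T^\perp$, so two general points $y_0,y_1\in Y$ form a regular sequence on $S'$.

The sequence $f_{a-1},\dots,f_n$ is also regular on $S'$, so it has no syzygies of degree at most $\kappa+2$. Hence for $y\in Y$ there is a unique expression
$$y^{\kappa+1}=\sum_{i\ge a-1}c_i(y)f_i\qquad\text{in }S',$$
with $c_i(y)$ of degree $\kappa+1-d_i$. The $c_i$ are regular in $y$.

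Differentiate this identity along a formal arc in $Y$ starting at $y_0$, and multiply by $y$. We obtain the syzygy
$$\sum_i\big((\kappa+1)y'c_i-yc_i'\big)f_i=0$$
of degree $\kappa+2$, so all its coefficients vanish. Thus the power series $c_i/y^{\kappa+1}$, with coefficients in $S'[1/y_0]$, is constant. This holds for every arc through the smooth point $y_0$, so
$$c_i(y)\,y_0^{\kappa+1}=c_i(y_0)\,y^{\kappa+1}\qquad\text{for all }y\in Y.$$
Taking $y=y_1$, we see that $y_0^{\kappa+1}$ divides $c_i(y_0)$. By degree, $c_i(y_0)=0$ for all $i$. Then $y_0^{\kappa+1}=0$ in $S'$, a contradiction.
\end{proof}

\section{Strong Lefschetz property in degree $1$ for codimension at most $6$}
\label{SEC:six}

\begin{theorem}\label{THM:six}
Let $R$ be a complete intersection SAGA of codimension at most $6$ and of any type. Then $x^{N-2}\cdot:R^1\to R^{N-1}$ is an isomorphism for general $x\in R^1$.
\end{theorem}

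Three configurations require separate arguments. We postpone them to Subsection \ref{SUB:prep} and first explain how the theorem follows.

\begin{proof}
Suppose that $SLP_1$ fails. The algebra $R\otimes\bK[z]/(z^2)$ is a complete intersection whose dual form is $F$ times a new variable. The homogeneous relation among the partial derivatives of $F$ persists, so $SLP_1$ fails for this algebra too. We may therefore assume $n=6$.

Apply Construction \ref{CON} and take $\Pi=Ky$. If $a\ge5$, then $L_1\cap X_4=0$ by Lemma \ref{LEM:curve}. Propositions \ref{PROP:span} and \ref{PROP:key}(c), together with \eqref{EQ:eL}, give
\begin{equation}\label{EQ:six}
e_4+e_5\le\kappa<e_4\sum_{b\ge1}l_b.
\end{equation}
Hence $\sum_{b\ge1}l_b\ge3$. Since $l_0>l_1$ and $\sum_{b\ge0} l_b\le5$, the non-zero terms of the sequence $(l_b)$ are $(2,1,1,1)$. The table lists all the cases and the result which excludes each of them.
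\begin{center}
\begin{tabular}{l|l}
Case & Excluded by\\ \hline\hline
$a=3$ & Proposition \ref{PROP:a3}\\
$a=4$ & Proposition \ref{PROP:a4}\\
$a\ge5$, $(l_b)\ne(2,1,1,1)$ & Inequality \eqref{EQ:six}\\
$a\ge5$, $(l_b)=(2,1,1,1)$ & Proposition \ref{PROP:2111}
\end{tabular}
\end{center}
No case is left, so $SLP_1$ holds.
\end{proof}

\subsection{Preparatory results}
\label{SUB:prep}

Throughout this subsection $n=6$, $SLP_1$ fails, and we keep the notation of Construction \ref{CON}. We begin with the cases $a\le4$.

\begin{lemma}\label{LEM:slice}
Assume $a\le4$. Let $\varphi$ be a non-constant polynomial on $T$ with $\pi(\nabla\varphi)=0$, and put $W=\{\eta\in T\mid\partial_\eta\varphi=0\}$. Then $W^\perp\subseteq Z$, and hence $1\le\dim W^\perp\le a-2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a polynomial in at most four variables whose partial derivatives satisfy a non-trivial homogeneous relation. The same relation holds for its homogenization $G$. Suppose that $G$ is a cone. If it has a vertex at infinity, the partial derivatives of $\psi$ are linearly dependent. Otherwise a translate of $\psi$ is homogeneous, and the same conclusion follows from Theorem \ref{THM:GN}(a). If $\psi$ has at most three variables, then $G$ is always a cone, by the same theorem.

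We claim that the homogenization $G$ of $\varphi$ is a cone also when $a=4$. If not, Theorem \ref{THM:GN}(b) gives $G=\Phi(z_1,z_2,\Delta)$, with $\Phi_\Delta\neq0$ and $p_3,p_4,p_5$ linearly independent. Let us check that the hessian $H_G$ has rank $4$ at a general point $P$.

Choose $\tau\in\langle\partial_3,\partial_4,\partial_5\rangle$ such that the binary form $\partial_\tau\Delta$ has a simple zero at $P$. Then $H_G(\tau,\cdot)=\Phi_\Delta\,d(\partial_\tau\Delta)$ is non-zero and vanishes on $\tau$, $\partial_3$ and $P$. Next, the degree of $G$ in $z_3$ lies strictly between $0$ and $\deg G$. So the restriction of $G$ to the plane $\langle\partial_3,P\rangle$ is not a power of a linear form, and $H_G$ is non-degenerate on this plane. These two facts give $\rk H_G\ge4$.

Consequently the ideal of relations among the partial derivatives of $G$ is principal, generated by $\pi$. But $\partial_3G,\partial_4G,\partial_5G$ are proportional to the binary forms $p_3,p_4,p_5$, so they already satisfy a homogeneous relation. Then $\pi$ depends on only three variables, a contradiction.

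Thus $W\ne0$ in all cases. As a polynomial on $T/W$, $\varphi$ has at most three variables and linearly independent partial derivatives. By the first paragraph these satisfy no homogeneous relation, so $\pi$ vanishes on $W^\perp$. Finally, $Z$ contains no hyperplane.
\end{proof}

Assume $a\le4$ and write $V=T\oplus V'$, with points $(\eta,\zeta)$. For general $\zeta$, the lemma applies to $F(\cdot,\zeta)$. The resulting spaces $W_\zeta\subset T$ form a vector bundle on an open subset of $V'$. Let $m\ge1$ be the degree of $F$ in $\eta$, and let $F_m(\eta,\zeta)$ be the part of $F$ of that degree. Then $F_m(\cdot,\zeta)\in\Sym^mW_\zeta^\perp$. Put
$$U=\langle F_m(\eta,\cdot)\mid\eta\in T\rangle.$$
The elements of $U$ are derivatives of $F$ of degree $N-m$, and they are killed by $I$ and by $T$. By Lemma \ref{LEM:ann} and Macaulay duality, there is a form $G$ of degree $e(T^\perp)\le N-a$ on $V'\simeq V/T$ such that
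\begin{equation}\label{EQ:U}
U\subseteq(\Sym^\varepsilon V')\circ G,\qquad\text{where}\quad \varepsilon=e(T^\perp)-N+m\le m-a.
\end{equation}

\begin{proposition}\label{PROP:a4}
The case $a=4$ does not occur.
\end{proposition}

\begin{proof}
Here $\dim V'=2$, so $\dim U\le\varepsilon+1\le m-3$ by \eqref{EQ:U}.

Since $\dim W_\zeta^\perp\le2$, the form $F_m(\cdot,\zeta)$ is a product of linear forms. As $Y$ is irreducible and spans $T$, it follows that $F_m(y,\cdot)\ne0$ for general $y\in Y$.

Let $x=(\eta,\zeta)$ be general. We have $x^{N-1}|_T\in W_\zeta^\perp\subseteq Z$, so the tangent hyperplane to $Z$ at this point contains $W_\zeta^\perp$. In other words, $y(x)\in W_\zeta$. Near $\zeta$, $F_m$ is a form of degree $m$ in the local equations of the bundle $W$. Hence the non-zero element $F_m(y(x),\cdot)$ of $U$ vanishes to order at least $m$ at $\zeta$. But the vanishing orders of $U$ at a general point of $\bP^1$ are $0,\dots,\dim U-1$. So $\dim U\ge m+1$, a contradiction.
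\end{proof}

For $a=3$ we need a property of arbitrary ternary forms.

\begin{lemma}\label{LEM:ternary}
Let $G$ be a ternary form and let $U$ be a vector space of derivatives of order $\varepsilon$ of $G$. If the rational map defined by $U$ on $\bP^2$ has a curve as its image, then $\dim U\le2\varepsilon+1$.
\end{lemma}

\begin{proof}
Choose operators $g_u$ of order $\varepsilon$, linear in $u\in U$, with $g_u\circ G=u$. As they commute,
\begin{equation}\label{EQ:sym}
g_u\circ u'=g_{u'}\circ u\qquad\text{for all }u,u'\in U.
\end{equation}
Let $\omega$ be a non-constant ratio of two elements of $U$. All the other ratios are algebraic over $\bK(\omega)$. We distinguish two cases, according to the map $\zeta\mapsto[d\omega(\zeta)]$ from $\bP^2$ to the dual plane.
\medskip

{\it Case 1: the map is dominant.} Suppose that $h=\dim U-1>2\varepsilon$. We work with power series at a general point $\zeta$, and we subtract a constant from $\omega$ so that $\omega(\zeta)=0$. There is a basis $u_i=u_0\phi_i(\omega)$, $0\le i\le h$, of $U$, where $u_0(\zeta)\ne0$ and $\phi_i$ is a power series of order $i$. For $g=g_{u_h}$, the chain rule gives
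$$g\circ(u_0\phi(\omega))=\sum_{k=0}^{\varepsilon}c_k\phi^{(k)}(\omega),\qquad c_\varepsilon=u_0\,g(d\omega),$$
where the $c_k$ do not depend on $\phi$. By \eqref{EQ:sym}, each $g\circ u_i=g_{u_i}\circ u_h$ is divisible by $\omega^{h-\varepsilon}$. The Wronskian of $\phi_0,\dots,\phi_\varepsilon$ is a unit, so every $c_k$ is divisible by $\omega^{h-\varepsilon}$ too.

Hence $g(d\omega)$ vanishes at $\zeta$ to order greater than $\varepsilon$. Since $[d\omega]$ is \'etale at $\zeta$, the non-zero form $g$ of degree $\varepsilon$ has a point of multiplicity greater than $\varepsilon$. This is absurd.
\medskip

{\it Case 2: the map is not dominant.} The components of the general fibre of $\omega$ are then lines, since otherwise infinitely many curves would have the same dual curve. Exactly one of these lines passes through a general point, so they form a pencil. Thus, in suitable coordinates $\zeta_0,\zeta_1,\zeta_2$, we have $U=P\cdot U_0$, where $P$ is a form and $U_0\subset\bK[\zeta_1,\zeta_2]$.

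For $\phi\in U_0$, let $\bar g_\phi$ be the reduction of $g_{P\phi}$ modulo $\partial_0$. If all the $\bar g_\phi$ vanish, we replace $G$ by $\partial_0G$ and lower $\varepsilon$ by one. So we may assume $\bar g_\psi\ne0$ for some $\psi\in U_0$. Let $P_0$ be the leading coefficient of $P$ with respect to $\zeta_0$. The coefficients of $\zeta_0^{\deg_{\zeta_0}P}$ in \eqref{EQ:sym} give
$$\bar g_\psi\circ(P_0\phi)=\bar g_\phi\circ(P_0\psi).$$
The binary forms of a given degree killed by $\bar g_\psi$ form a space of dimension at most $\varepsilon$. Hence the kernel of $\phi\mapsto\bar g_\phi$ has dimension at most $\varepsilon$. Its image has dimension at most $\varepsilon+1$, and the claim follows.
\end{proof}

\begin{proposition}\label{PROP:a3}
The case $a=3$ does not occur.
\end{proposition}

\begin{proof}
Now $W_\zeta^\perp$ is a line, so
$$F_m=P(\zeta)\big(\eta_1q_1(\zeta)+\eta_2q_2(\zeta)+\eta_3q_3(\zeta)\big)^m$$
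for suitable forms $P,q_1,q_2,q_3$. The line $W_\zeta^\perp\subseteq Z$ contains $x^{N-1}|_T$, so the map $[q_1:q_2:q_3]$ dominates the plane curve $\bP(Z)$. Therefore $U$ defines a map onto a curve, and $U$ is isomorphic to the degree $m$ part of $\Sym T/(\pi)$. Since $\deg\pi\ge2$, we get $\dim U\ge2m+1$. This contradicts \eqref{EQ:U} and Lemma \ref{LEM:ternary}.
\end{proof}

In the last case the idea is to enlarge the null field.

\begin{lemma}\label{LEM:plane}
If $(l_b)=(2,1,1,1)$ for the null field $Ky$, then $y$ belongs to a null field of dimension $2$.
\end{lemma}

\begin{proof}
Divide $y$ by one of its non-zero coordinates. This preserves \eqref{EQ:GN} and the spaces $E_b$. In this proof we write $M\xi=\partial_\xi y$. Then $Mx=My=0$ and $y\notin\im M$, and the ranks of $M,M^2,M^3,M^4$ are $3,2,1,0$.

Choose $\tau_0\in V$ with $M^3\tau_0\ne0$, and put $\tau_i=M^i\tau_0$ and $\tau=\tau_3$. Since $x\notin E_0$, the vectors $x,y,\tau_0,\dots,\tau_3$ form a basis of $V_K$, and
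$$E_0=\langle y,\tau_1,\tau_2,\tau_3\rangle.$$
Let $\rho(\xi)$ be the coefficient of $\tau_0$ in $\xi$. We show that $\Pi=\langle y,\tau\rangle=E_0\cap\ker M$ is a null field.

Differentiating $yx^{N-2}=0$ gives $H(M\xi,\eta)=-(N-2)y\xi\eta x^{N-3}$, so $M$ is self-adjoint for $H$. With $\mu=H(\tau_0,\tau_3)$, it follows that
$$H(\tau,\cdot)=\mu\rho,\qquad H(\tau_1,\tau_2)=\mu,\qquad H(\tau_2,\tau_2)=0.$$
In particular $\Pi x^{N-1}=0$.

Put $A\xi=\partial_\xi\tau$. Differentiating $My=M\tau=0$ and using the symmetry of second derivatives, we find
$$\partial_yM=-M^2,\qquad \partial_\tau M=-MA.$$
Thus $\partial_y\tau=-3M^4\tau_0=0$. Also $\partial_yy=\partial_\tau y=0$, and $\partial_x\Pi\subseteq\Pi$ by homogeneity. It remains to prove that $\tau'=\partial_\tau\tau$ lies in $\Pi$.

The tangent space $E_0$ of $Y$ at $y$ is defined over the field $\bK(y)$, which is killed by $\partial_\tau$. So $\partial_\tau E_0\subseteq E_0$, and we can write
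$$\tau'\equiv\alpha\tau_1+\beta\tau_2\pmod\Pi.$$
Differentiating $H(\tau,\tau)=0$ gives
\begin{equation}\label{EQ:tt}
2\mu\rho(A\xi)+(N-2)\tau^2\xi x^{N-3}=0\qquad\text{for all }\xi\in V_K.
\end{equation}

Suppose first that $\mu=0$. Then $\tau x^{N-2}=0$, and $\tau^2x^{N-3}=0$ by \eqref{EQ:tt}. Applying $\partial_\tau$ to the first equation gives $\tau'\in\ker H$. As $y$ is a function of $x^{N-1}$, we have $\ker H\subseteq\ker M$. Hence $\tau'\in E_0\cap\ker M=\Pi$.

Suppose now that $\mu\ne0$. For $\theta\in E_0$, apply $\partial_\tau$ to $H(\tau,\theta)=0$ and compare with \eqref{EQ:tt}. We obtain
\begin{equation}\label{EQ:theta}
H(\tau',\theta)=2\mu\rho(A\theta).
\end{equation}
For $\theta=\tau_2$ this reads $\alpha=2\rho(A\tau_2)$. On the other hand, applying $\partial_\tau$ to $\tr M^2=0$ gives
$$0=\tr(AM^2)=\rho(A\tau_2)+\alpha.$$
So $\alpha=\rho(A\tau_2)=0$. Then \eqref{EQ:theta} with $\theta=\tau_1$ gives $\beta=2\rho(A\tau_1)$.

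Let $\mathrm{II}$ be the second fundamental form of $Y$ at $y$, so that $\partial_\xi\theta\equiv\mathrm{II}(M\xi,\theta)$ modulo $E_0$ for $\theta\in E_0$. It is symmetric, it is defined over $\bK(y)$, and $\mathrm{II}(y,\cdot)=0$. The space $\ker\rho=E_0+Kx$ is stable under $\partial_\tau$, so some non-zero multiple $\rho_0$ of $\rho$ is killed by $\partial_\tau$. Thus $Q=\rho_0\circ\mathrm{II}$ is constant along $\tau$. We have $Q(\tau,\tau)=\rho_0(A\tau_2)=0$, and applying $\partial_\tau$ yields
$$0=Q(\tau',\tau)=\beta\,Q(\tau_2,\tau)=\beta\rho_0(A\tau_1).$$
Together with $\beta=2\rho(A\tau_1)$, this forces $\beta=0$.
\end{proof}

\begin{proposition}\label{PROP:2111}
The case $a\ge5$, $(l_b)=(2,1,1,1)$ does not occur.
\end{proposition}

\begin{proof}
Here $\dim Y=4$, so $\kappa\ge e_1+e_3+e_4+e_5$ by Lemma \ref{LEM:low}. Let $\Pi$ be the null field of Lemma \ref{LEM:plane}, and mark its invariants with a prime. Since $Y\subseteq Y_\Pi\subseteq\{F=0\}$, the dimension of $Y_\Pi$ is $4$ or $5$.

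In the first case $Y_\Pi=Y$, so $\kappa'=\kappa$ and $l'_0=2$. Proposition \ref{PROP:key}(a) gives $\sum_{b\ge1}l'_b\le2$. By Proposition \ref{PROP:key}(b), Lemma \ref{LEM:curve} and \eqref{EQ:eL} we get $\kappa\le2e_4$, a contradiction.

In the second case, consider the rational map sending $x\in V$ to the flag $\Pi(x)\subset\bK x+\Pi(x)$. By the definition of a null field, its differential vanishes on $\bK x+\Pi(x)$. The general fibre is contained in this $3$-dimensional space, and is therefore dense in it. Let $\mathcal D\subset\mathcal E$ be the total spaces of the two tautological bundles over a smooth dense open subset of the image. The natural morphism $\mathcal E\to V$ is then birational, and the divisor $\mathcal D$ dominates the hypersurface $Y_\Pi$.

By Zariski's main theorem, this morphism is a local isomorphism at the general point of $\mathcal D$. The vector $x$ is transversal to $\mathcal D$ along the fibre of $\mathcal E$, so it is not tangent to $Y_\Pi$. Thus $x\in E_1'\setminus E'_0$. As $l'_0=1$, we get $l'_1=0$, against Proposition \ref{PROP:key}(b).
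\end{proof}

\section{Some results for higher codimensions}
\label{SEC:high}

We return to an arbitrary codimension $n\ge2$.

\begin{theorem}\label{THM:high}
Let $R$ be a complete intersection SAGA of type $(d_1,\dots,d_n)$. If $\sum_{i=3}^{n-1}(d_{n-1}-d_i)<d_1$, then $R$ satisfies $SLP_1$.
\end{theorem}

\begin{proof}
Suppose not, and take $\Pi=Ky$ as in Construction \ref{CON}. By Lemma \ref{LEM:curve} and \eqref{EQ:eL}, we have $e(L_b)\le e_{n-1}l_b$ for $b\ge1$. Lemma \ref{LEM:low} and Proposition \ref{PROP:key}(c) then give
$$e_1+\sum_{i=3}^{s+2}e_i\le\kappa<s\,e_{n-1}.$$
Hence $\sum_{i=3}^{s+2}(d_{n-1}-d_i)\ge d_1$. Since $s+2\le n-1$, this contradicts the hypothesis.
\end{proof}

Part of the method survives in characteristic $p>N$. Indeed, $x^N\neq0$ in that case, and the proofs of \eqref{EQ:null} and Proposition \ref{PROP:key} divide only by integers between $1$ and $N$. Lemma \ref{LEM:ann} and the first claim of Lemma \ref{LEM:curve} do not depend on the characteristic.

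\begin{theorem}\label{THM:corank}
Let $R$ be a complete intersection SAGA of any type $(d_1,\dots,d_n)$, over an algebraically closed field of characteristic $0$ or $p>N$. Let $r$ be the corank of $x^{N-2}\cdot:R^1\to R^{N-1}$ for general $x$. Then either $r=0$ or
$$r\,(d_{n-1}-1)<\sum_{i=1}^{n-1}(d_{n-1}-d_i).$$
\end{theorem}

\begin{proof}
Assume $r>0$, so that $N\ge3$, and let $\Pi=\ker H\subseteq V_K$. For $\eta,\theta\in\Pi$, differentiating $\eta\theta x^{N-2}=0$ in all directions gives $\eta\theta x^{N-3}=0$, by Gorenstein duality. Applying $\partial_\eta$ and $\partial_x$ to $\theta x^{N-2}=0$ now shows that $\partial_\eta\theta$ and $\partial_x\theta$ lie in $\Pi$. So $\Pi$ is a null field of dimension $r$.

Put $h=n-l_0$. By Proposition \ref{PROP:key} we have $h\le n-1$ and $\sum_{b\ge1}l_b\le h-r$. Since $L_1\cap X_{n-1}=0$, the same proposition gives
$$e_1+\dots+e_h\le\kappa<(h-r)\,e_{n-1}.$$
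Thus $re_{n-1}<\sum_{i=1}^h(e_{n-1}-e_i)$, and the claim follows.
\end{proof}

\begin{corollary}
Over an algebraically closed field of characteristic $p>0$, all complete intersection SAGAs of codimension $6$ presented by quadrics satisfy $SLP_1$ if and only if $p\ge7$.
\end{corollary}

\begin{proof}
For $p\ge7$, apply Theorem \ref{THM:corank} with $N=6$. For $p\le5$, every linear form $x$ in $S/(x_1^2,\dots,x_6^2)$ satisfies $x^p=0$, so $x$ lies in the kernel of $x^4\cdot$.
\end{proof}

\end{document}
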